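\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\BrM}{\mathbf{BrM}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Simply Laced Brauer Algebras via Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Frenk, and Wales showed that the Brauer algebra of a Coxeter graph of
type $\A_n$, $\D_n$, $\E_6$, $\E_7$, or $\E_8$ is free over
$\Z[\delta^{\pm1}]$, found its dimension, and proved that it is generically
semisimple. We give a short proof of this theorem from textbook facts on root
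systems. The Brauer monoid is made to act on cosets in the Weyl group, which
yields a normal form for its elements in all types at once. Semisimplicity
follows from Maschke's argument at $\delta=\infty$. The dimensions are
computed by hand, those of type $\E$ by reduction to type $\D$.

\bigskip\noindent
{\sc keywords:} Brauer algebra, Brauer monoid, orthogonal roots,
semisimple algebra, Weyl group
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a Coxeter graph $M$ of type $\A_n$ $(n\ge1)$, $\D_n$ $(n\ge4)$, or $\E_n$
$(n=6,7,8)$, and write $i\sim j$ when the nodes $i$ and $j$ are adjacent. The
Brauer monoid $\BrM(M)$ has a central invertible generator $\delta$ and two
generators $r_i$, $e_i$ for each node $i$; its further defining relations are
those of Table~\ref{tab:rels}. Its monoid ring $\Br(M)=\Z[\BrM(M)]$, viewed as
an algebra over $\Z[\delta^{\pm1}]$, is the Brauer algebra of type $M$. Our
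purpose is to give a simpler proof of the main theorem of \cite{CFW}.

\begin{table}[ht]
\begin{tabular}{|l|ll|ll|}
\hline
all $i$ & (RSrr) & $r_i^2=1$ & (RSer) & $e_ir_i=e_i$\\
        & (RSre) & $r_ie_i=e_i$ & (HSee) & $e_i^2=\delta e_i$\\
\hline
$i\ne j$, $i\not\sim j$ & (HCrr) & $r_ir_j=r_jr_i$ & (HCer) & $e_ir_j=r_je_i$\\
        & (HCee) & $e_ie_j=e_je_i$ & &\\
\hline
$i\sim j$ & (HNrrr) & $r_ir_jr_i=r_jr_ir_j$ & (HNrer) & $r_je_ir_j=r_ie_jr_i$\\
        & (RNrre) & $r_jr_ie_j=e_ie_j$ & &\\
\hline
\end{tabular}
\medskip
\caption{The defining relations, labeled as in \cite{CFW}}\label{tab:rels}
\end{table}

\begin{Thm}[Cohen, Frenk, and Wales]\label{th:main}
The algebra $\Br(M)$ is a free $\Z[\delta^{\pm1}]$-module whose dimension is
listed in Table~\ref{tab:dims}, and
$\Br(M)\otimes_{\Z[\delta^{\pm1}]}\Q(\delta)$ is semisimple.
\end{Thm}

\begin{table}[ht]
\begin{tabular}{|l|r|}
\hline
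$M$ & $\dim\Br(M)$\\
\hline
$\A_n$ & $(n+1)!!$\\
$\D_n$ & $(2^n+1)\,n!!-(2^{n-1}+1)\,n!$\\
$\E_6$ & $1{,}440{,}585$\\
$\E_7$ & $139{,}613{,}625$\\
$\E_8$ & $53{,}328{,}069{,}225$\\
\hline
\end{tabular}
\medskip
\caption{The dimensions, with $k!!=1\cdot3\cdots(2k-1)$}\label{tab:dims}
\end{table}

Type $\A$ gives Brauer's diagram algebra \cite{Bra}, whose structure was
determined by Wenzl \cite{Wen}. The proof for general $M$ in \cite{CFW} rests
on a partial order on Weyl group orbits of sets of orthogonal roots, developed
in the separate paper \cite{CGW2}. That paper supplies a highest element in
each orbit, the coefficients needed to write down representations, and the
list of orbits. The relations are then verified on a series of root
configurations, and the upper and lower bounds for the dimension are matched
by a case analysis that is not written out \cite[Proposition 4.7(ii)]{CFW}.

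Chen \cite{Chen} extended the definition to all complex reflection groups. For
his algebras, Marin \cite{Mar} obtained the simple modules attached to a
single hyperplane as induced modules. Andreou \cite{And} constructed all
simple modules in this way and deduced generic semisimplicity uniformly. He
also found a basis indexed by cosets \cite[Theorem 6.5]{And}. For the
exceptional groups, those of type $\E$ among them, his basis and dimensions
depend on computer calculations.

To describe our route, let $W$ be the Weyl group and $\Phi$ the root system of
type $M$, with simple roots $\alpha_i$ and with $(\alpha,\alpha)=2$ for all
roots. The reflection in a nonzero vector $v$ is written $r_v$. We identify a
root with its negative, except when signs are specified or we compute with
vectors. Two roots are \emph{neighbors}, written $\alpha\sim\beta$, if
$(\alpha,\beta)=\pm1$; thus distinct roots are either neighbors or orthogonal.
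An \emph{orthogonal set} is a possibly empty set $X$ of mutually orthogonal
roots. It is \emph{admissible} if no root has exactly three neighbors in $X$.
For any orthogonal set $X$, let $K_X$ be the subgroup of $W$ generated by
\begin{equation}\label{eq:K}
r_\beta\quad(\beta\in X),\qquad\qquad
r_\alpha r_\beta r_\gamma r_\alpha\quad
(\alpha\in\Phi,\ \beta,\gamma\in X,\ \beta\ne\gamma,\
\beta\sim\alpha\sim\gamma).
\end{equation}
We shall attach an element $e_X$ of $\BrM(M)$ to $X$ and show that every
element of the monoid equals $\delta^kwe_X$ for a unique integer $k$, a unique
admissible set $X$, and a unique coset $wK_X$. The dimensions then come from
the following count.

\begin{Lm}\label{lm:count}
The sum of the indices $[W:K_X]$ over all admissible sets $X$ is the number
given in Table~\ref{tab:dims}.
\end{Lm}

Admissible sets, the elements $e_X$, the generators \eqref{eq:K}, the shape of
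formula \eqref{eq:E} below, the rewriting in Section~\ref{sec:upper}, and the
idea of comparing powers of $\delta$ are taken from \cite{CFW}. Induced
modules and coset bases appear in \cite{Mar,And}. Whatever we need of these is
proved here. The simplification lies in three places.
\begin{itemize}
\item The monoid acts directly on the module with basis $W/K_X$. The one
delicate relation, (HCee), is then settled by a conjugation. The same group
$K_X$ occurs in the upper and in the lower bound, so nothing remains to be
matched.
\item Semisimplicity is read off at $\delta=\infty$, without constructing any
simple module.
\item In type $\E$, a pair of orthogonal roots singles out a subsystem of type
$\D$, in which the admissible sets and the groups $K_X$ can be found by hand.
\end{itemize}

Section~\ref{sec:adm} concerns root systems only and contains the proof of
Lemma~\ref{lm:count}. The representations are built in Section~\ref{sec:rep}.
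Existence of the normal form is shown in Section~\ref{sec:upper}, and its
uniqueness and semisimplicity in Section~\ref{sec:lower}. These last three
sections make no distinction between types. Standard facts on root systems,
including their coordinates and the orders of their Weyl groups, are taken
from \cite{Bou}.

\section{Admissible sets}\label{sec:adm}

We first describe the generators of the second kind in \eqref{eq:K}.

\begin{Lm}\label{lm:g}
Let $\beta$, $\gamma$ be distinct members of an orthogonal set $X$, and let
$\alpha$ be a root with $(\alpha,\beta)=(\alpha,\gamma)=-1$. Put
$g=r_\alpha r_\beta r_\gamma r_\alpha$ and $v=2\alpha+\beta+\gamma$.
\begin{itemize}
\item[(i)] We have $g=r_{\beta-\gamma}r_v$. This element interchanges $\beta$
and $\gamma$, and $g\mu=\mu-(\mu,\alpha)v$ for each vector $\mu$ orthogonal to
$\beta$ and $\gamma$.
\item[(ii)] If $\alpha$ has exactly three neighbors $\beta$, $\gamma$, $\eta$
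in $X$, then $g\eta\perp X$. Otherwise $gX=X$.
\end{itemize}
In particular, $K_X$ stabilizes $X$ if $X$ is admissible.
\end{Lm}

\begin{proof}
(i). The element $g=r_{\alpha+\beta}r_{\alpha+\gamma}$ is $-1$ on the plane
spanned by the orthogonal roots $\alpha+\beta$ and $\alpha+\gamma$, and $1$ on
its orthogonal complement. The vectors $\beta-\gamma$ and $v$ form another
orthogonal basis of this plane. As $v\perp\beta,\gamma$ and $(v,v)=4$, the
assertions follow.

(ii). By (i), $g$ fixes the members of $X$ orthogonal to $\alpha$. If $\eta$
is a third neighbor of $\alpha$ in $X$, then $g\eta=\eta-(\eta,\alpha)v$ is
orthogonal to $\beta$, $\gamma$, and $\eta$, while
$(g\eta,\mu)=\pm2(\alpha,\mu)$ for every other $\mu\in X$. So $g\eta\perp X$
if there is no fourth neighbor, and $g\eta=\pm\mu$ if $\mu$ is a fourth
neighbor.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:count}]
Let $a_t=n!/(2^tt!(n-2t)!)$, the number of matchings with $t$ edges on
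$\{1,\dots,n\}$. Sorting the perfect matchings on two rows of $n$ points by
the number of edges within the top row gives
\begin{equation}\label{eq:match}
\sum_{0\le t\le n/2}a_t^2\,(n-2t)!=n!!.
\end{equation}
We regard a root $\eps_i\pm\eps_j$ as lying on the edge $\{i,j\}$.

\medskip\noindent
{\bf Type $\A_{n-1}$.} Orthogonal sets are matchings. A root has at most two
neighbors in such a set, so all are admissible. The generators of $K_X$ flip
one edge or interchange two edges. For a matching with $t$ edges they generate
the group $S_2\wr S_t$ of all permutations of the $2t$ endpoints that preserve
the matching. Its index in $S_n$ is $a_t(n-2t)!$, so the sum is $n!!$ by
\eqref{eq:match}.

\medskip\noindent
{\bf Type $\D_n$.} An orthogonal set is a matching, each edge of which is
\emph{single} or \emph{double} according as it carries one or both of
$\eps_i\pm\eps_j$. A root has three neighbors in it precisely when that root
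joins a single edge to a double one. So an admissible set with $t\ge1$ edges
has only double edges ($a_t$ sets) or only single edges ($2^ta_t$ sets).

Suppose the edges are double. If $\beta$, $\gamma$ lie on the edge $\{i,j\}$,
then $r_\beta r_\gamma$ changes the signs at $i$ and $j$. Among its conjugates
$r_\alpha r_\beta r_\gamma r_\alpha$ are the sign changes at $j$ and any third
index. Hence $K_X$ contains all even sign changes, and modulo these its
generators are as in type $\A$. Therefore
\begin{equation}\label{eq:double}
K_X=2^{n-1}\rtimes(S_2\wr S_t),
\end{equation}
of index $a_t(n-2t)!$.

Suppose the edges are single. After changing signs of coordinates, all roots
of $X$ have the form $\eps_i-\eps_j$. A root $\alpha=\eps_i-\eps_k$ joining
two edges gives a generator as in type $\A$. The root $\eps_i+\eps_k$ gives
that generator times the sign change at all four endpoints. So
$K_X=2^{t-1}\rtimes(S_2\wr S_t)$, where the first factor consists of the sign
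changes on unions of an even number of edges. The index is
$2^{n-t}a_t(n-2t)!$.

Including the empty set and using \eqref{eq:match}, we find the sum
$2^{n-1}n!+(1+2^n)(n!!-n!)$, as in Table~\ref{tab:dims}.

\medskip\noindent
{\bf Type $\E$.} The system $\E_8$ consists of the \emph{integral} roots
$\pm\eps_i\pm\eps_j$ and the \emph{half-integral} roots
$\frac12\sum_{i=1}^8\pm\eps_i$ with an even number of minus signs. The roots
orthogonal to $\eps_7+\eps_8$ form $\E_7$, and those also orthogonal to
$\eps_6+\eps_8$ form $\E_6$. Lists of three values below refer to $\E_6$,
$\E_7$, $\E_8$, in this order. The integral roots of $\Phi$ are those of
$\D_m$ on the first $m=5,6,8$ coordinates, together with
$\omega=\eps_7-\eps_8$ in the case of $\E_7$. A half-integral root is a
neighbor of exactly one of $\eps_i\pm\eps_j$ for any $i<j$, and in $\E_7$ it
is a neighbor of $\omega$. Put
\[
X_t=\{\eps_{2i-1}\pm\eps_{2i}\mid 1\le i\le t\},\qquad B=X_1.
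\]
Let $\Sigma\le W$ be generated by the transpositions $(ij)$ with $i,j\ge3$ and
$\eps_i-\eps_j\in\Phi$. Thus $\Sigma=S_3,\ S_4\times S_2,\ S_6$.

\smallskip\noindent
\emph{Step 1: orthogonal pairs.}
There are $36,63,120$ roots up to sign. Those orthogonal to a given root form
an irreducible system $\A_5,\D_6,\E_7$, with $15,30,63$ roots up to sign. So
$W$ is transitive on the $p=270,945,3780$ orthogonal sets of size two. The
common neighbors of the two roots of $B$ lie in $\D_m$, so $K_B$ is given by
\eqref{eq:double} with $n=m$ and $t=1$, and has order $2^m$. The groups $K_B$
and $\Sigma$ stabilize $B$ and meet trivially, and
$2^m|\Sigma|=192,3072,184320=|W|/p$. Hence the stabilizer of $B$ in $W$ is
$K_B\Sigma$.

\smallskip\noindent
\emph{Step 2: the admissible sets.}
An admissible set $X$ containing $B$ consists of integral roots, and by the
discussion of type $\D$ all its edges in $\D_m$ are double. So, up to
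$\Sigma$, it is $X_t$ or, in $\E_7$, possibly $X_t\cup\{\omega\}$. An integral
root of $\Phi$ has an even number of neighbors in such a set. A half-integral
root has $t$ neighbors in $X_t$ and $t+1$ in $X_t\cup\{\omega\}$, so the set
is admissible if and only if this number is not $3$. This leaves the nine
lines of Table~\ref{tab:E}. There $s=|X|$, and $c$ is the number of
$\Sigma$-conjugates of $X$, that is, the number of ways to choose the $t-1$
other double edges on $\{3,\dots,m\}$. By Step 1, every admissible set of size
$s\ge2$ is conjugate to the listed one, and there are $pc/\binom s2$ of them.

\begin{table}[ht]
\begin{tabular}{|c|l|rrr|rrr|}
\hline
$M$ & $X$ & $s$ & $c$ & $pc/\binom s2$ & $|K_X\cap\Sigma|$ & $|K_X|$ & $[W:K_X]$\\
\hline
$\E_6$ & $X_1$ & 2 & 1 & 270 & 1 & 32 & 1620\\
       & $X_2$ & 4 & 3 & 135 & 2 & 384 & 135\\
\hline
$\E_7$ & $X_1$ & 2 & 1 & 945 & 1 & 64 & 45360\\
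       & $X_1\cup\{\omega\}$ & 3 & 1 & 315 & 8 & 1536 & 1890\\
       & $X_2$ & 4 & 6 & 945 & 4 & 1536 & 1890\\
       & $X_3\cup\{\omega\}$ & 7 & 3 & 135 & 16 & 21504 & 135\\
\hline
$\E_8$ & $X_1$ & 2 & 1 & 3780 & 1 & 256 & 2721600\\
       & $X_2$ & 4 & 15 & 9450 & 8 & 12288 & 56700\\
       & $X_4$ & 8 & 15 & 2025 & 48 & 344064 & 2025\\
\hline
\end{tabular}
\medskip
\caption{Admissible sets of size at least two in type $\E$}\label{tab:E}
\end{table}

\smallskip\noindent
\emph{Step 3: reduction to $\Sigma$.}
Let $\beta$, $\gamma$, $\gamma'$ be distinct roots of an admissible set $X$.
After conjugation we may assume $\{\gamma,\gamma'\}=B$. As $m\ge5$, some index
$k\in\{3,\dots,m\}$ is not on the edge of $\beta$. The sign change at $2$ and
$k$ lies in $K_B\le K_X$, fixes $\beta$, and interchanges $\gamma$ and
$\gamma'$. It follows that $K_X$ is transitive on the two-element subsets of
$X$. For $X\supseteq B$, the stabilizer of $B$ in $K_X$ is
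$K_B(K_X\cap\Sigma)$ by Step 1, so
\begin{equation}\label{eq:order}
|K_X|=\tbinom s2\,2^m\,|K_X\cap\Sigma|.
\end{equation}

\smallskip\noindent
\emph{Step 4: the group $K_X\cap\Sigma$.}
Take $X$ from Table~\ref{tab:E}. Call an index \emph{free} if it is moved by
$\Sigma$ and is on no edge of $X$. The elements of $\Sigma$ that preserve the
matching of $X$ and fix all free indices form the group $S_2\wr S_{t-1}$,
multiplied by $\langle r_\omega\rangle$ if $\omega\in X$. This group lies in
$K_X$ by \eqref{eq:double}. Since $K_X$ preserves the matching,
$K_X\cap\Sigma$ is the direct product of this group and the group $F$ of those
elements of $K_X\cap\Sigma$ that move free indices only.

We have $F=1$ if $X=B$, by Step 1, and also if there is at most one free
index. Three lines remain: $s=3,4$ for $\E_7$ and $s=4$ for $\E_8$. Each has
two edges and four free indices. We claim that $F=\Sigma\cap V_4$, where $V_4$
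is the group generated by the double transpositions of the free indices. This
gives $|F|=4,2,4$ for the three lines, respectively.

Let $(ij)(kl)\in\Sigma\cap V_4$. Put $\mu=\eps_i-\eps_j$ and
$\nu=\eps_k-\eps_l$, and let $\beta,\gamma\in X$ be the roots of the same form
on the two edges. These four roots involve all eight indices, and in $\E_7$
one of them is $\omega$. So both vectors
$\alpha=\frac12(\mu\pm\nu-\beta-\gamma)$ belong to $\Phi$. By
Lemma~\ref{lm:g}(i) they give the generators $r_{\beta-\gamma}r_{\mu\pm\nu}$
of $K_X$, whose product is $r_{\mu+\nu}r_{\mu-\nu}=r_\mu r_\nu=(ij)(kl)$.

Conversely, $K_X$ permutes the roots of $\E_8$ orthogonal to $X$. For any two
of these, $\mu$ and $\nu$, we have
\[
(g\mu,\nu)\equiv(\mu,\nu)\pmod 2\qquad(g\in K_X).
\]
Indeed, this holds for the generators by Lemma~\ref{lm:g}(i), as
$(v,\nu)=2(\alpha,\nu)$, and it passes to products. In particular $g\mu$ is
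never a neighbor of $\mu$. But a permutation of the free indices outside $V_4$
moves one of their three partitions into pairs, and so sends some
$\eps_i-\eps_j$ with $i$, $j$ free to a neighbor. This proves the claim.

\smallskip
The last three columns of Table~\ref{tab:E} now follow from \eqref{eq:order}.
Since $|K_X|=1$ for $X=\emptyset$ and $|K_X|=2$ for $|X|=1$, the three sums
are
\begin{gather*}
51840+36\cdot25920+270\cdot1620+135^2,\\
2903040+63\cdot1451520+945\cdot45360+(315+945)\cdot1890+135^2,\\
696729600+120\cdot348364800+3780\cdot2721600+9450\cdot56700+2025^2.
\end{gather*}
These are the entries of Table~\ref{tab:dims}.
\end{proof}

\section{Representations on cosets}\label{sec:rep}

Let $X$ be admissible, and let $U=U_X$ be the free $\Z[\delta^{\pm1}]$-module
with basis $W/K_X$, on which $W$ acts by left multiplication. By
Lemma~\ref{lm:g}, a coset $\xi=wK_X$ has a well-defined \emph{support}
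$\supp\xi=wX$. The stabilizer of $\xi$ in $W$ is $wK_Xw^{-1}=K_{\supp\xi}$.
For each root $\alpha$, define an endomorphism $E_\alpha$ of $U$ by
\begin{equation}\label{eq:E}
E_\alpha\xi=\begin{cases}
\delta\xi&\text{if }\alpha\in\supp\xi,\\
0&\text{if }\alpha\perp\supp\xi,\\
r_\beta r_\alpha\xi&\text{if }\alpha\sim\beta\in\supp\xi.
\end{cases}
\end{equation}
The choice of $\beta$ does not matter: if $\gamma$ is another one, then
$(r_\beta r_\alpha)^{-1}r_\gamma r_\alpha$ is a generator of $K_{\supp\xi}$
and so fixes $\xi$. Write $U^\beta$ for the span of the cosets whose support
contains $\beta$.

\begin{Lm}\label{lm:E}
Let $\alpha$, $\beta$ be roots and $w\in W$.
\begin{itemize}
\item[(i)] $wE_\alpha w^{-1}=E_{w\alpha}$.
\item[(ii)] On $U^\beta$ we have $r_\beta=1$, $E_\beta=\delta$, and
$E_\alpha=r_\beta r_\alpha$ if $\alpha\sim\beta$.
\item[(iii)] $E_\alpha U\subseteq U^\alpha$, and
$E_\alpha U^\beta\subseteq U^\beta$ if $\alpha\perp\beta$.
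\end{itemize}
\end{Lm}

\begin{proof}
Parts (i) and (ii) are immediate from the definitions. In (iii), only the case
$\alpha\sim\gamma\in\supp\xi$ needs attention. There $r_\gamma r_\alpha$ sends
$\gamma$ to $\alpha$ and fixes every member of $\supp\xi$ orthogonal to
$\alpha$.
\end{proof}

\begin{Thm}\label{th:rep}
There is a representation of $\BrM(M)$ on $U_X$ in which $\delta$ acts as a
scalar, $r_i$ as $r_{\alpha_i}$, and $e_i$ as $E_{\alpha_i}$.
\end{Thm}

\begin{proof}
The relations among the $r_i$ hold in $W$. Lemma~\ref{lm:E}(i) gives (HCer)
and (HNrer), and shows that $r_i$ commutes with $E_{\alpha_i}$. Parts (ii) and
(iii) give (RSre), hence (RSer), as well as (HSee) and (RNrre).

For (HCee), let $\alpha\perp\alpha'$ and let $\xi$ be a coset. We show that
$E_{\alpha'}E_\alpha\xi=E_\alpha E_{\alpha'}\xi$. Both sides vanish if
$\alpha$ and $\alpha'$ are orthogonal to $\supp\xi$. By symmetry we may
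therefore assume that some $\beta\in\supp\xi$ is not orthogonal to $\alpha$.

If $\beta\perp\alpha'$, then $E_{\alpha'}$ preserves $U^\beta$. On this
submodule $E_\alpha$ agrees with $\delta$ or with $r_\beta r_\alpha$, and
either of these commutes with $E_{\alpha'}$. This settles the case.

Otherwise $\alpha\sim\beta\sim\alpha'$. Choose signs so that
$(\alpha,\beta)=(\alpha',\beta)=-1$. The root
\[
\theta=\alpha+\beta+\alpha'=r_\alpha r_\beta\alpha'=r_{\alpha'}r_\beta\alpha
\]
is orthogonal to $\beta$, and Lemma~\ref{lm:E}(i) gives
\[
E_{\alpha'}E_\alpha\xi=E_{\alpha'}r_\beta r_\alpha\xi
=r_\beta r_\alpha E_\theta\xi,\qquad
E_\alpha E_{\alpha'}\xi=E_\alpha r_\beta r_{\alpha'}\xi
=r_\beta r_{\alpha'}E_\theta\xi.
\]
So it suffices that $r_\alpha r_{\alpha'}$ fix $E_\theta\xi$. By
Lemma~\ref{lm:E}(iii), $E_\theta\xi$ is a multiple of a coset whose support
contains $\beta$ and $\theta$, or is zero. These two roots have the common
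neighbor $\eta=\alpha+\beta$, so such a coset is fixed by
$r_\eta r_\beta r_\theta r_\eta=r_\alpha r_{\alpha'}$.
\end{proof}

\section{Rewriting monomials and the upper bound}\label{sec:upper}

The $r_i$ satisfy the Coxeter relations, so there is a homomorphism
$W\to\BrM(M)$. We denote the image of $w$ by $w$ again. The next lemma is
\cite[Lemma 4.2]{CFW}; we prove it by the usual reduction to rank two.

\begin{Lm}\label{lm:conj}
If $w\in W$ and $w\alpha_i=\pm\alpha_j$, then $we_iw^{-1}=e_j$.
\end{Lm}

\begin{proof}
Signs of roots matter in this proof. As $r_ie_ir_i=e_i$, we may replace $w$ by
$wr_i$ if necessary and assume $w\alpha_i=\alpha_j$. We use induction on the
length $\ell(w)$, the case $w=1$ being trivial. Recall that
$\ell(wr_k)<\ell(w)$ if and only if $w\alpha_k$ is negative. Choose such a
node $k$; then $k\ne i$.

If $k\not\sim i$, then $wr_k$ is shorter than $w$ and sends $\alpha_i$ to
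$\alpha_j$, and $r_k$ commutes with $e_i$. So induction applies.

If $k\sim i$, then the root $wr_k\alpha_i=\alpha_j+w\alpha_k$ has height at
most $0$ and so is negative. Hence $u=wr_kr_i$ is shorter than $w$, and
$u\alpha_k=w\alpha_i=\alpha_j$. By (HNrer) and induction,
$we_iw^{-1}=ur_ir_ke_ir_kr_iu^{-1}=ue_ku^{-1}=e_j$.
\end{proof}

We may thus define $e_\alpha=we_iw^{-1}$ whenever $\alpha=\pm w\alpha_i$. Then
$we_\alpha w^{-1}=e_{w\alpha}$ for all $w\in W$, and $e_\alpha$ acts as
$E_\alpha$ on each $U_X$.

A basis of the intersection of $\Phi$ with a subspace extends to a basis of
$\Phi$ \cite[Ch.~VI, \S1.7, Proposition 24]{Bou}. Two distinct roots form, with
suitable signs, a basis of the subsystem $\A_1\A_1$ or $\A_2$ in their plane,
so an element of $W$ sends them to two simple roots. Conjugating the defining
relations therefore gives
\[
r_\alpha e_\alpha=e_\alpha,\qquad e_\alpha^2=\delta e_\alpha,\qquad
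e_\alpha e_\beta=\begin{cases}
e_\beta e_\alpha&\text{if }\alpha\perp\beta,\\
r_\beta r_\alpha e_\beta&\text{if }\alpha\sim\beta.
\end{cases}
\]
For an orthogonal set $X$, put $e_X=\prod_{\beta\in X}e_\beta$, with
$e_\emptyset=1$. As any factor can be written first,
\begin{equation}\label{eq:mult}
e_\alpha e_X=\begin{cases}
\delta e_X&\text{if }\alpha\in X,\\
e_{X\cup\{\alpha\}}&\text{if }\alpha\perp X,\\
r_\beta r_\alpha e_X&\text{if }\alpha\sim\beta\in X.
\end{cases}
\end{equation}

\begin{Prop}\label{prop:span}
Let $X$ be an orthogonal set.
\begin{itemize}
\item[(i)] $ge_X=e_X$ for all $g\in K_X$.
\item[(ii)] There is an admissible set $Y$ with
$\delta^{-|X|}e_X=\delta^{-|Y|}e_Y$.
\item[(iii)] Every element of $\BrM(M)$ equals $\delta^kwe_Y$ for some
$k\in\Z$, $w\in W$, and admissible $Y$.
\end{itemize}
\end{Prop}

\begin{proof}
(i). For $\beta\in X$ we have $r_\beta e_X=e_X$. If $\beta,\gamma\in X$ are
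neighbors of $\alpha$, then
$r_\beta r_\alpha e_X=e_\alpha e_X=r_\gamma r_\alpha e_X$ by \eqref{eq:mult},
so $r_\alpha r_\beta r_\gamma r_\alpha e_X=e_X$.

(ii). If $X$ is not admissible, Lemma~\ref{lm:g}(ii) provides $g\in K_X$ and
$\eta\in X$ with $g\eta\perp X$. By (i),
$e_{X\cup\{g\eta\}}=ge_\eta g^{-1}e_X=\delta e_X$. Replace $X$ by
$X\cup\{g\eta\}$ and repeat. The process stops because $\Phi$ is finite.

(iii). The elements $\delta^kwe_X$ with $X$ orthogonal include $1$. By
\eqref{eq:mult} and the identity $e_\alpha w=we_{w^{-1}\alpha}$, they form a
set closed under left multiplication by the generators. So they exhaust the
monoid, and (ii) applies.
\end{proof}

\section{The lower bound and semisimplicity}\label{sec:lower}

The representations of Section~\ref{sec:rep} show that no further rewriting is
possible.

\begin{Prop}\label{prop:unique}
If $X$ and $Y$ are admissible and $\delta^kwe_X=\delta^lue_Y$ with $w,u\in W$,
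then $X=Y$, $k=l$, and $wK_X=uK_X$.
\end{Prop}

\begin{proof}
Apply both sides to the coset $\xi=K_X$ in $U_X$. The left side gives
$\delta^{k+|X|}w\xi$. On the right, each factor $e_\alpha$ of $e_Y$ sends a
coset to zero, to a coset, or to $\delta$ times a coset. If some $\alpha\in Y$
lies outside $X$, we can apply $e_\alpha$ first, and it contributes no
$\delta$. Hence $k+|X|\le l+|Y|$, with equality only if $Y\subseteq X$. The
same holds with the two sides interchanged. So $X=Y$ and $k=l$, and then
$w\xi=u\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Propositions~\ref{prop:span} and~\ref{prop:unique}, the elements $we_X$,
with $X$ admissible and $w$ running over representatives of $W/K_X$, form a
basis of the monoid ring $\Br(M)$ over $\Z[\delta^{\pm1}]$.
Lemma~\ref{lm:count} gives their number.

It remains to show that $A=\Br(M)\otimes_{\Z[\delta^{\pm1}]}\Q(\delta)$ is
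semisimple. Put $\tau=\delta^{-1}$, $f_\alpha=\tau e_\alpha$, and
$f_X=\tau^{|X|}e_X$. Let $\Lambda$ be the $\Q[\tau]$-span of the rescaled
basis $\{wf_X\}$ of $A$. By Proposition~\ref{prop:span}, it contains $wf_X$
for all $w\in W$ and all orthogonal sets $X$. In the three cases of
\eqref{eq:mult}, the product $f_\alpha f_X$ equals
\[
f_X,\qquad f_{X\cup\{\alpha\}},\qquad \tau\,r_\beta r_\alpha f_X,
\]
respectively. So $\Lambda$ is the $\Q[\tau]$-subalgebra generated by $W$ and
the $f_\alpha$.

In $\Lambda_0=\Lambda/\tau\Lambda$ we have $f_\alpha f_\beta=0$ whenever
$\alpha\sim\beta$. Thus the $f_\alpha$ become commuting idempotents. The
subalgebra $C$ of $\Lambda_0$ that they generate is a product of copies of
$\Q$ and is normalized by $W$. Any submodule of a $\Lambda_0$-module is
therefore the image of a $C$-linear projection $\pi$. The average
$|W|^{-1}\sum_{w\in W}w\pi w^{-1}$ is a projection onto the same submodule
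that commutes with both $C$ and $W$. Hence $\Lambda_0$ is semisimple.

A finite-dimensional algebra over a field of characteristic zero is semisimple
if and only if the trace form of its regular representation is nondegenerate.
In the basis $\{wf_X\}$, the determinant of this form on $A$ is a polynomial
in $\tau$. Its constant term is the corresponding determinant for $\Lambda_0$,
which is nonzero. So $A$ is semisimple.
\end{proof}

\begin{remark}
The determinant just used has finitely many zeros, so the algebra stays
semisimple when $\delta$ is specialized to any nonzero complex number outside
a finite set. For the determination of the exceptional values, see Liu and
Luan \cite{LL}.
\end{remark}

\end{document}
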